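\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}

\title{Short Proofs for Clique Supersaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubroff, Gunby, Narayanan and Spiro gave a lower bound on the number of copies of $K_{2,t}$ in an $n$-vertex graph with $kn^{3/2}$ copies of $K_r$. They showed that it is tight when $k\ge n^{(r-2)/2t}$, and conditionally tight for smaller $k$. We give a short, self-contained proof of this theorem and of the general construction behind it, which produces graphs with many cliques and few copies of a 2-balanced graph $F$. The construction is reduced to one union bound, applied twice, and works for every $F$ with at least two edges.
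\end{abstract}

\section{Introduction}

Write $\N(F,G)$ for the number of copies of a graph $F$ in a graph $G$. The \emph{generalized Tur\'an number} $\ex(n,K_r,F)$, studied systematically by Alon and Shikhelman~\cite{AS}, is the largest value of $\N(K_r,G)$ over $F$-free graphs $G$ on $n$ vertices. The \emph{clique supersaturation problem} asks how quickly $\N(F,G)$ must grow once $\N(K_r,G)$ passes this value.

For $r=2$ this is the classical supersaturation problem of Erd\H{o}s and Simonovits~\cite{ES}, and when $F$ is complete bipartite the binomial random graph has essentially the fewest copies. Dubroff, Gunby, Narayanan and Spiro~\cite{DGNS} discovered that for $r\ge3$ a union of random cliques can do much better, and they proved a matching lower bound for $F=K_{2,t}$. We know of no proofs of their results other than the original ones.

\subsection{Our results}

We reprove both main theorems of \cite{DGNS}. The first is a general construction, which we state in terms of the \emph{2-density}
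\[m_2(F)=\max\left\{\frac{e(F')-1}{v(F')-2}: F'\subseteq F,\ v(F')\ge3\right\}.\]

\begin{thm}\label{thm:general}
Fix $r\ge2$ and a graph $F$ with $e(F)\ge2$, and put $\beta=1/(1+(r-2)m_2(F))$. Whenever $1\le N\le\binom nr$, some $n$-vertex graph $G$ satisfies
\[\N(K_r,G)=\Omega(N)\qquad\text{and}\qquad \N(F,G)=O\left((Nn^{-r})^{e(F)\beta}n^{v(F)}\right).\]
\end{thm}

If $F$ is \emph{2-balanced}, meaning that $F$ itself attains the maximum in $m_2(F)$, then $\beta=\frac{v(F)-2}{(r-2)(e(F)-1)+v(F)-2}$ and we obtain \cite[Theorem 1.4]{DGNS}.

The second theorem is \cite[Theorem 1.7]{DGNS}. To state it, set $s=r-2$ and $D=(2t-1)s+t$, and let
\[M_1=k^{t/s}n^{3/2},\qquad M_2=k^{\frac{2t^2}{D}}n^{\frac{(3t-2)s+2t}{D}}=\left(kn^{-\frac{s}{2t}}\right)^{\frac{2t^2}{D}}n^2.\]

\begin{thm}\label{thm:K2t}
Fix integers $t\ge2$ and $2<r<t+2$, and let $1\le kn^{3/2}\le\binom nr$.
\begin{itemize}
\item[(a)] There is a constant $k_0=k_0(t)$ such that, for $k\ge k_0$, every $n$-vertex graph $G$ with $\N(K_r,G)=kn^{3/2}$ has $\N(K_{2,t},G)=\Omega(\min\{M_1,M_2\})$.
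\item[(b)] Some $n$-vertex graph $G$ has $\N(K_r,G)=\Omega(kn^{3/2})$ and $\N(K_{2,t},G)=O(M_2)$.
\item[(c)] Suppose there is a bipartite graph $B$ with parts $U,V$ such that $|U|=k^{-2/s}n^{3/2}$, $|V|=n$, $e(B)=\Omega(k^{-1/s}n^{3/2})$, and any two vertices of $V$ are joined by fewer than $t$ paths of length at most $4$. Then some $n$-vertex graph $G$ has $\N(K_r,G)=\Omega(kn^{3/2})$ and $\N(K_{2,t},G)=O(\min\{M_1,M_2\})$.
\end{itemize}
\end{thm}

Implied constants depend only on $F,r,t$ and, in (c), on the constant in the hypothesis.

The main simplification is in Theorem~\ref{thm:general}, and hence in (b). The idea of taking a union of random cliques, and their number and size up to constants, come from \cite{DGNS}. The analysis there uses binomial tail bounds with a dyadic decomposition, an exchange argument over clique covers of $F$, and a separate lower bound on $\ex(n,K_r,F)$ for small $N$. We need none of these. A second moment replaces the tail bounds. Partitioning the edges of $F$, rather than covering them, leaves nothing to optimize. Finally, our cliques have random size, with mean allowed to be below $1$, so one argument handles every $N$.

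In (c), the codegree argument is that of \cite[Lemma 3.8]{DGNS}. The original proof then needs an extremal bound for paths in order to discard the vertices of large degree in $U$, and we avoid this by cutting neighborhoods into equal blocks. For (a) we use the same two counts as \cite{DGNS}, but derive both from one inequality. This removes the appeal to \cite{ES} and halves the number of cases.

\section{Supersaturation}

Here we prove Theorem~\ref{thm:K2t}(a). Let $\deg(x,y)$ be the number of common neighbors of distinct vertices $x,y$. We use the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} in the following form.

\begin{lem}\label{lem:holder}
Let $T=\N(K_{2,t},G)$. For every nonempty set $P$ of pairs of vertices and every $1\le j\le t$,
\[\sum_{xy\in P}\deg(x,y)^j=O\left(|P|+|P|^{1-j/t}T^{j/t}\right).\]
\end{lem}

\begin{proof}
The sum $\sum_{xy\in P}\binom{\deg(x,y)}t$ counts each $K_{2,t}$ at most twice, and $a^t\le t^t\left(1+\binom at\right)$ for every integer $a\ge0$. Hence $\sum_{xy\in P}\deg(x,y)^t\le t^t(|P|+2T)$. By H\"older's inequality, the sum in the lemma is at most $t^j|P|^{1-j/t}(|P|+2T)^{j/t}$.
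\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K2t}(a)]
Let $T=\N(K_{2,t},G)$, and define $\lambda\ge1$ by $\lambda^{2t}n^2=\max\{T,n^2\}$. Applying Lemma~\ref{lem:holder} to all pairs, with $j=1$, gives
\[\frac{4e(G)^2}{n}\le\sum_x\deg(x)^2=2e(G)+2\sum_{xy}\deg(x,y)=O(\lambda^2n^2),\]
so $e(G)=O(\lambda n^{3/2})$. An edge $xy$ lies in at most $\deg(x,y)^s$ copies of $K_r$. Applying the lemma to $E(G)$, with $j=s$, and dividing by $n^{3/2}$, we therefore get
\begin{equation}\label{eq:k}
k=O\left(\lambda+\lambda^{1-s/t}(Tn^{-3/2})^{s/t}\right).
\end{equation}

If $T\le n^2$, then $\lambda=1$, and \eqref{eq:k} gives $T=\Omega(M_1)$ once $k$ is large in terms of $t$. Otherwise $T=\lambda^{2t}n^2$, so the second term of \eqref{eq:k} equals $\lambda^{D/t}n^{s/(2t)}$, which is at least the first. Thus $\lambda^{D/t}=\Omega(kn^{-s/(2t)})$, and $T=\lambda^{2t}n^2=\Omega(M_2)$.
\end{proof}

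\section{Constructions}

All of our graphs are unions of cliques. We place the cliques at random for Theorems~\ref{thm:general} and~\ref{thm:K2t}(b), and inside the neighborhoods of $B$ for Theorem~\ref{thm:K2t}(c).

\subsection{Binomial Random Cliques}

Let $C_1,\dots,C_u$ be random subsets of $[n]$, where each vertex joins each set independently with probability $q$. Call a set of vertices \emph{covered} if it lies in some $C_i$, and let $G$ be the graph of covered pairs. This is the random intersection graph of Karo\'nski, Scheinerman and Singer-Cohen~\cite{KSS}. The next lemma is a crude form of their clique cover method; see Rybarczyk and Serafin~\cite{RS} for sharp estimates.

\begin{lem}\label{lem:union}
For any $S_1,\dots,S_\ell\subseteq[n]$,
\[\Pr(S_1,\dots,S_\ell\text{ are all covered})\le\sum_\pi\prod_{I\in\pi}uq^{|\bigcup_{j\in I}S_j|},\]
where $\pi$ ranges over the partitions of $[\ell]$ into nonempty parts.
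\end{lem}

\begin{proof}
If all the sets are covered, then some map $f:[\ell]\to[u]$ has $S_j\subseteq C_{f(j)}$ for all $j$. At most $u^{|\pi|}$ maps have a given partition $\pi$ as their nonempty fibers. As the $C_i$ are independent, each such map succeeds with probability $\prod_{I\in\pi}q^{|\bigcup_{j\in I}S_j|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $d=m_2(F)$, and take
\[p=(Nn^{-r})^\beta\le1,\qquad q=p^d,\qquad u=\lceil p/q^2\rceil,\qquad m=qn.\]
Two edges of $F$ span three or four vertices, so $d\ge1/2$ and $p/q^2\ge1$. Since $pq^{r-2}=Nn^{-r}$, it follows that
\begin{equation}\label{eq:param}
p\le uq^2\le2p\qquad\text{and}\qquad N\le um^r\le2N.
\end{equation}

We first bound $Y=\N(F,G)$. If $a\ge1$ edges of $F$ span $b$ vertices, then $a\le1+d(b-2)$; this is trivial for $b=2$ and is the definition of $d$ otherwise. Therefore
\[uq^b\le2p^{1+d(b-2)}\le2p^a.\]
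Apply Lemma~\ref{lem:union} to the edges of a fixed copy of $F$ in $K_n$. Each of the $O(1)$ partitions contributes at most $(2p)^{e(F)}$, so
\[\E Y=O\left(p^{e(F)}n^{v(F)}\right).\]

Next let $X$ be the number of covered $r$-sets, so that $\N(K_r,G)\ge X$. By \eqref{eq:param} and the inequality $1-e^{-x}\ge x/2$ for $0\le x\le1$,
\[\E X=\binom nr\left(1-(1-q^r)^u\right)\ge\left(\frac nr\right)^r\left(1-e^{-Nn^{-r}}\right)\ge\frac{N}{2r^r}.\]
There are $O(n^j)$ ordered pairs of $r$-sets $S,S'$ with $|S\cup S'|=j$. Lemma~\ref{lem:union} with $\ell=2$ thus gives
\[\E X^2\le\sum_{S,S'}\left(u^2q^{2r}+uq^{|S\cup S'|}\right)=O\Big(N^2+\sum_{j=r}^{2r}um^j\Big)=O(N^2),\]
because $um^j\le um^r+um^{2r}\le2N+4N^2$ and $N\ge1$.

By the Paley--Zygmund inequality, $\Pr(X\ge\E X/2)\ge(\E X)^2/(4\E X^2)\ge\delta$ for some $\delta=\delta(r)>0$. By Markov's inequality, $\Pr(Y>2\E Y/\delta)\le\delta/2$. Some outcome therefore has both $X=\Omega(N)$ and $Y=O(p^{e(F)}n^{v(F)})$, as required.
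\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K2t}(b)]
A subgraph of $K_{2,t}$ on $b\ge3$ vertices has at most $2(b-2)$ edges, with equality for the whole graph. Hence $m_2(K_{2,t})=2-1/t$ and $\beta=t/D$. With $N=kn^{3/2}$, the bound in Theorem~\ref{thm:general} is
\[(kn^{-s-1/2})^{2t^2/D}n^{t+2}=k^{2t^2/D}n^{2-st/D}=M_2.\qedhere\]
\end{proof}

\subsection{Cliques from Blocks of a Bipartite Graph}

A vertex of very large degree in $U$ would create too many copies of $K_{2,t}$ if its whole neighborhood became a clique. We therefore cut the neighborhoods into pieces first.

\begin{proof}[Proof of Theorem~\ref{thm:K2t}(c)]
By (b), it is enough to attain the bound $O(M_1)$. Put $m=k^{1/s}$, so that $|U|=m^{-2}n^{3/2}$ and $e(B)\ge cm|U|$ for a constant $c>0$. Let $b=\lfloor cm/2\rfloor$. If $b<r$, then $k=O(1)$, and the graph in Proposition~\ref{prop:bounded} below has enough cliques and no $K_{2,t}$. So assume $b\ge r$, in which case $b=\Theta(m)$.

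For each $u\in U$, choose $\lfloor\deg_B(u)/b\rfloor$ disjoint $b$-subsets of $N_B(u)$. Call these \emph{blocks}, and regard blocks from different vertices $u$ as different. There are at least $e(B)/b-|U|\ge|U|$ blocks. Keep exactly $|U|$ of them, and form $G$ on $V$ by making each a clique.

Two different blocks that intersect come from different vertices of $U$. Hence the blocks containing a pair $x,y$ give distinct paths of length $2$ from $x$ to $y$ in $B$, and there are fewer than $t$ such blocks. In particular,
\[\N(K_r,G)\ge\frac{|U|}{t}\binom br=\Omega(m^{r-2}n^{3/2})=\Omega(kn^{3/2}).\]

Now let $w$ be a common neighbor of $x,y$ in $G$. If no block contains all three vertices, then $xw$ and $wy$ lie in different blocks meeting at $w$, which gives a path $xuwu'y$ in $B$. This happens for fewer than $t$ vertices $w$. Thus nonadjacent pairs have fewer than $t$ common neighbors, and adjacent pairs have at most $t+tb\le2tb$. We conclude that
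\[\N(K_{2,t},G)\le e(G)(2tb)^t\le|U|b^2(2tb)^t=O(m^tn^{3/2})=O(M_1).\qedhere\]
\end{proof}

It remains to treat bounded $k$, where the neighborhoods in $B$ may be too small to hold a $K_r$. This case does not arise if $k$ is taken large in terms of $r$ and $c$, as the clique count in \cite[Lemma 3.10]{DGNS} tacitly requires. We include it so that (c) holds exactly as stated.

The graph is a variant of one of Zhang and Ge~\cite{ZG}, whose codegrees are at most $2r-4$; see also Timmons~\cite{Tim}. We change the coefficients and use the standard device of confining the parameter to a short interval.

\begin{prop}\label{prop:bounded}
For fixed $r\ge3$ and all $n\ge r$, there is an $n$-vertex graph with $\Omega(n^{3/2})$ copies of $K_r$ in which any two vertices have at most $r-2$ common neighbors.
\end{prop}

\begin{proof}
We may add isolated vertices freely. For bounded $n$, take a single $K_r$. Otherwise use Bertrand's postulate to choose an odd prime $p=\Theta(\sqrt n)$ with $rp^2\le n$. Let $L=\lfloor p/(8r^2)\rfloor$, and let $A$ be the set of integers in $[2rL,(2r+1)L)$. For $a,a'\in A$ and integers $1\le h<2r$,
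\[4rLh\le h(a+a')<4rL(h+1)\le p,\]
so the residue of $h(a+a')$ modulo $p$ determines both $h$ and $a+a'$.

Take disjoint copies $V_1,\dots,V_r$ of $\mathbb F_p^2$. For $i\ne j$, join $x\in V_i$ to $y\in V_j$ if $y-x=((j-i)a,(j^2-i^2)a^2)$ for some $a\in A$. For each $z\in\mathbb F_p^2$ and $a\in A$, the vertices $z+(ia,i^2a^2)\in V_i$ form a $K_r$. These $p^2L=\Omega(n^{3/2})$ cliques are distinct.

Suppose distinct $x,x'\in V_i$ are joined to $y\in V_j$, with parameters $a,a'$. Then
\[0\ne x'-x=(j-i)(a-a')\cdot\big(1,\ (i+j)(a+a')\big).\]
The ratio of the coordinates determines $j$ and $a+a'$. The first coordinate then determines $a-a'$, and hence $a$ and $y$. So two vertices in the same part have at most one common neighbor. It follows that two vertices in different parts have at most one common neighbor in each of the other $r-2$ parts.
\end{proof}

\section{Concluding Remarks}

\textbf{Generalized Tur\'an Numbers}. Proposition~\ref{prop:bounded} and Theorem~\ref{thm:K2t}(a) together give
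\[\ex(n,K_r,K_{2,t})=\Theta(n^{3/2})\qquad\text{for all }t\ge r-1\ge2.\]
This is every $t$ for which $K_r$ is itself $K_{2,t}$-free. The upper bound is due to Alon and Shikhelman~\cite{AS}, and Zhang and Ge~\cite{ZG} proved the lower bound for $t\ge2r-3$. We have not seen the remaining cases in the literature.

\textbf{The Conditional Range}. The bound $M_1$ is smaller than $M_2$ precisely when $k<n^{(r-2)/2t}$. For unbounded $k$ in this range, our proof of tightness relies on the graph $B$, just as the original does. In particular, it does not settle \cite[Conjecture 4.1]{DGNS}, which predicts that for $r=3$ and large $t$ this hypothesis can be dropped at the cost of a factor $n^{o(1)}$.

\end{document}
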